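# The Rearrangement Conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitaev, Liese, Remmel and Sagan conjectured that words which are Wilf equivalent in the generalized factor order are rearrangements of each other. We give a counterexample of length 94 over $\{1,2,3\}$, with a proof that can be checked by hand. It also disproves the conjecture of Pantone and Vatter that Wilf equivalence implies strong Wilf equivalence. We then determine exactly how the letter multiplicities of two Wilf-equivalent words can differ: every difference that preserves length and sum occurs.

## 1. Introduction

A *word* is a finite sequence of positive integers. We write $|w|$ for its length, $\|w\|$ for the sum of its letters, and $|w|_a$ for the number of letters equal to $a$. All intervals are intervals of integers.

A word $u=u_1\cdots u_k$ *embeds* in $w$ at offset $e\in[0,|w|-k]$ if $w_{e+i}\ge u_i$ for all $i$. If there is no such offset, $w$ *avoids* $u$. This defines the generalized factor order of Kitaev, Liese, Remmel and Sagan [3].

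Words $u$ and $v$ are *Wilf equivalent*, written $u\sim v$, if for each length and sum equally many words avoid $u$ as avoid $v$. They are *strongly Wilf equivalent* if, on the words of each length and sum, the numbers of embeddings of $u$ and of $v$ have the same distribution.

Wilf-equivalent words have the same length and the same sum. The central conjecture of the subject asserts much more.

**Rearrangement Conjecture** [3]. *If $u\sim v$, then $|u|_a=|v|_a$ for every $a$.*

### Previous results

- Langley, Liese and Remmel [4] proved the conjecture when both words are unimodal, and classified the words of length 3. Their *strong rearrangement conjecture* says that every Wilf equivalence is witnessed by a bijection that only rearranges letters.
- Pantone and Vatter [6] proved the best general result: strongly Wilf-equivalent words are rearrangements of each other. They conjectured that Wilf equivalence implies strong Wilf equivalence [6, Conjecture 1.2].
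- Fidler, Glasscock, Miceli, Pantone and Xu [1] showed that reversals and "rigid shifts" preserve strong Wilf equivalence.
- Hadjiloucas, Michos and Savvidou [2] classified permutations under the finer relation of super-strong Wilf equivalence, which records the set of embedding offsets. Michos and Savvidou [5] enumerated those classes.

### New results

Exponents denote repeated letters. Put

$$W(\alpha,\beta)=2^{14}\;3^{32}\;11331\;3^{9}\;1\,\boldsymbol{\alpha}\,3\;11331\;3^{6}\;2\,\boldsymbol{\beta}\,3\;113\;11331\;3^{6}\;113 .$$

**Theorem 1.** *The words $W(2,2)$ and $W(1,3)$ are Wilf equivalent.*

Both words have length 94 and sum 237. Their numbers of ones, twos and threes are $(14,17,63)$ and $(15,15,64)$. So the Rearrangement Conjecture and the strong rearrangement conjecture are false. By the theorem of Pantone and Vatter, their conjecture is false too. The alphabet cannot be reduced to $\{1,2\}$, where length and sum determine the multiplicities.

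In fact, length and sum are the only constraints.

**Theorem 2.** *Let $(\delta_a)_{a\ge1}$ be a sequence of integers with finite support. There are Wilf-equivalent words $u,v$ with $|v|_a-|u|_a=\delta_a$ for all $a$ if and only if*
$$\sum_a\delta_a=0\qquad\text{and}\qquad\sum_a a\,\delta_a=0 .$$
*Moreover, one Wilf class can contain words with arbitrarily many different multisets of letters. This happens among words over $\{1,2,3\}$, and also among words of length 94.*

In particular, a statistic $\sum_i\varphi(u_i)$ is a Wilf invariant if and only if $\varphi$ is affine.

Our last theorem shows that the Pantone–Vatter conjecture fails even for rearrangements. It also settles a question from [3, Section 5]. There it is proved that repeating every letter $g$ times preserves what is now called super-strong Wilf equivalence, and the authors suspected the same for Wilf equivalence.

**Theorem 3.**

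(a) *There are two words over $\{1,2,3\}$ that are rearrangements of each other and Wilf equivalent, but not strongly Wilf equivalent.*

(b) *For every $g\ge2$, repeating each letter of $W(2,2)$ and $W(1,3)$ exactly $g$ times gives two words that are not Wilf equivalent.*

The proofs interpret avoidance as the event that an interval is covered by random translates of the level sets of the word. For suitable level sets, certain distances never occur between consecutive uncovered points. We show that this allows a point to be moved from one level set to another without changing any covering probability. We then construct level sets that can be nested, and so come from a word, both before and after the move.

## 2. Random coverings and a transfer lemma

Index the letters of a word $u$ by any interval. The *levels* of $u$ are the nonempty sets
$$L_j(u)=\{i:u_i>j\},\qquad j\ge1 .$$
For a finite list $\mathcal L$ of finite subsets of $\mathbb Z$, with repetitions allowed, define
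$$f_{\mathcal L}(E)=\sum_{L\in\mathcal L}|L+E|,\qquad 
Z_n(\mathcal L)=\sum_{E\subseteq[0,n-1]}(-1)^{|E|}q^{f_{\mathcal L}(E)} .$$
Here $L+E=\{i+e:i\in L,\ e\in E\}$. We write $f_u$ and $Z_n(u)$ when $\mathcal L$ is the list of levels of $u$.

Translating any one member of $\mathcal L$ does not change $Z_n(\mathcal L)$. This is the mechanism behind the rigid shifts of [1]. Part (a) below restates the inclusion–exclusion used in [2, 6] in terms of levels.

**Lemma 4.**

(a) *Two words $u,v$ of the same length are Wilf equivalent if and only if $Z_n(u)=Z_n(v)$ for all $n\ge1$.*

(b) *Let $0<q<1$. For every $L\in\mathcal L$ and $x\in\mathbb Z$, select $L+x$ independently with probability $1-q$. The selected sets cover a given interval of $n$ points with probability $Z_n(\mathcal L)$.*

*Proof.* (a) Index $u$ by $[1,k]$. Let $w$ be a random word of length $k+n-1$ whose letters are independent and equal to $a$ with probability $(1-q)q^{a-1}$. Each particular word $w$ has probability $((1-q)/q)^{|w|}q^{\|w\|}$.

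The word $u$ embeds at all offsets in $E\subseteq[0,n-1]$ exactly when
$$w_i\ge1+\#\{j:i\in L_j(u)+E\}\quad\text{for all } i .$$
This event has probability $q^{f_u(E)}$. Inclusion–exclusion gives
$$\sum_{\substack{|w|=k+n-1\\ w\text{ avoids }u}}q^{\|w\|}=\Big(\frac q{1-q}\Big)^{k+n-1}Z_n(u).$$
Words of length less than $k$ avoid both $u$ and $v$, so (a) follows.

(b) By translation invariance, take the interval to be $[-(n-1),0]$. The set $L+x$ meets $-E$ exactly when $-x\in L+E$. Hence all points of $-E$ are uncovered with probability $q^{f_{\mathcal L}(E)}$. Apply inclusion–exclusion. ∎

Let $0<b<d$. A set $L\subseteq\mathbb Z$ *obeys the rule* $(d,b)$ if, for every integer $y$,
$$y\notin L\ \text{ and }\ y+d\notin L\quad\Longrightarrow\quad y+b\notin L .$$
A distance $d$ is *blocked* for a family of sets if there is one $b$ such that all members of the family obey $(d,b)$. Directly from the definition, every union of translates of sets obeying a rule also obeys that rule.

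**Lemma 5 (Transfer lemma).** *Let $X,Y\subset\mathbb Z$ be finite, let $p\notin X\cup Y$, and let $\mathcal R$ be a finite list of finite sets. Let $\mathcal F$ consist of the members of $\mathcal R$ together with*
$$X,\quad Y,\quad X\cap Y,\quad X\cup\{p\},\quad Y\cup\{p\}.$$
*Suppose that $|z-p|$ is blocked for $\mathcal F$ for every $z\in X\triangle Y$. Then for all $n$,*
$$Z_n(\mathcal R,\;X\cup\{p\},\;Y)=Z_n(\mathcal R,\;X,\;Y\cup\{p\}).$$

*Proof.* Fix $0<q<1$ and an interval $I$ of $n$ points, and compare the two experiments of Lemma 4(b). At each $x\in\mathbb Z$, the first offers for selection the translates by $x$ of the pair $(X\cup\{p\},Y)$. The second offers those of $(X,Y\cup\{p\})$. Only finitely many $x$ affect $I$, so we may replace the first pair by the second at one $x$ at a time. It suffices to show that each replacement preserves the probability of covering $I$.

Fix $x$, and condition on all selections except the two for the pair at $x$. Let $C$ be the union of the other selected sets, and put $V=(I\setminus C)-x$. Then $I$ is covered exactly when the selected members of the untranslated pair cover $V$.

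If $p\notin V$, the two pairs have the same intersections with $V$, so they cover it with the same probability. If $V\not\subseteq X\cup Y\cup\{p\}$, neither pair can cover it.

It remains to treat $p\in V\subseteq X\cup Y\cup\{p\}$. Put
$$C'=(C-x)\cup(X\cap Y),\qquad V'=V\setminus(X\cap Y)=(I-x)\setminus C' .$$
We claim that $V'=\{p\}$. If not, choose $z\in V'\setminus\{p\}$ nearest to $p$. Then $z\in X\triangle Y$, so $|z-p|$ is blocked for $\mathcal F$. The set $C'$ is a union of translates of members of $\mathcal F$, and it misses both $p$ and $z$. It therefore misses a point strictly between them. That point lies in the interval $I-x$, hence in $V'$, contradicting the choice of $z$.

Thus $p\in V\subseteq(X\cap Y)\cup\{p\}$. For either pair, $V$ is covered exactly when the member containing $p$ is selected. This has probability $1-q$ in both cases. ∎

## 3. The counterexample

The levels of a word are nested, and a transfer usually destroys nesting. The following structure restores it by a translation.

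**Definition.** Let $A\subset\mathbb Z$ be finite, let $s$ be an integer, and let $P\subseteq A\setminus(A+s)$. Put
$$G=A\setminus P,\qquad D=(A+s)\setminus A .$$
We call $(A,P,s)$ a *switch* if every distance from a point of $P$ to a different point of $P\cup D$ is blocked for the family $\{G\cup Q:Q\subseteq P\}$.

Given a switch with $P=\{p_1,\dots,p_r\}$, fix integers $1\le m\le M$. For integer vectors $\alpha,\beta$ with
$$1\le\alpha_i\le m\le\beta_i\le M\qquad(1\le i\le r),$$
define a word $U(\alpha,\beta)$ on the smallest interval containing $A\cup(A+s)$ as follows.

| Positions | $G+s$ | $p_i+s$ | $G\setminus(A+s)$ | $p_i$ | all others |
|---|---|---|---|---|---|
| Letter | $M$ | $\beta_i$ | $m$ | $\alpha_i$ | $1$ |

These sets of positions are disjoint because $P\cap(A+s)=\varnothing$.

**Proposition 6.** *The Wilf class of $U(\alpha,\beta)$ depends only on the vector $\alpha+\beta$.*

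*Proof.* Since $G\cup(A+s)=G\cup D$, the levels of $U(\alpha,\beta)$ are
$$L_j=\begin{cases}G\cup D\cup\{p_i:\alpha_i>j\},&1\le j<m,\\[2pt]
\big(G\cup\{p_i:\beta_i>j\}\big)+s,&m\le j<M.\end{cases}\tag{1}$$
Translate the levels of the second kind by $-s$, which does not change $Z_n$. All levels now belong to
$$\mathcal F=\{G\cup Q,\ \ G\cup D\cup Q\ :\ Q\subseteq P\}.$$
This family is closed under intersection. Also $G\cup D\cup Q=(G\cup Q)\cup(A+s)$, so the distances in the definition of a switch are blocked for all of $\mathcal F$.

It suffices to treat one step $(\alpha_i,\beta_i)\mapsto(\alpha_i-1,\beta_i+1)$, where $\alpha_i>1$ and $\beta_i<M$. This removes $p_i$ from level $\alpha_i-1$ and adds it to the translated level $\beta_i$. So it replaces $(X\cup\{p_i\},Y)$ by $(X,Y\cup\{p_i\})$, where
$$X=G\cup D\cup Q,\qquad Y=G\cup Q',\qquad Q,Q'\subseteq P\setminus\{p_i\}.$$
Since $X\triangle Y\subseteq(P\cup D)\setminus\{p_i\}$, Lemma 5 applies. Lemma 4(a) completes the proof. ∎

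We now exhibit a switch. Let
$$K=\{-29,-28,-25,\ -15,-14,-12,-11,-8,\ -1,2,3,5,6,9,\ 16,17\},$$
and for $N\ge61$ let $A_N=[-N,18]\setminus K$. By inspection,
$$(K\cup\{0\})+17\subseteq K\cup[19,\infty),\tag{2}$$
$$K+14=\{-15,-14,-11,-1,0,2,3,6,13,16,17,19,20,23,30,31\}.\tag{3}$$
From (3) we get $0\in A_N\setminus(A_N+14)$, and $(A_N+14)\setminus A_N$ equals
$$D_0=\{-29,-28,-25,\ -12,-8,\ 5,9,\ 21,22,24,25,26,27,28,29,32\}.$$

**Lemma 7.** *For $N\ge 61$, both $A_N$ and $A_N\setminus\{0\}$ obey the rules*
$$(5,3),\quad(8,7),\quad(9,3),\quad(12,11),\quad\text{and}\quad(d,17)\ \text{ for }18\le d\le32 .$$

*Proof.* Let $L$ be either set, let $(d,b)$ be one of these rules, and suppose that $y,y+d\notin L$.

The set $L$ begins with the interval $[-N,-30]$, which has at least 32 points. So if $y<-N$, then $y+d<-N$, and hence $y+b\notin L$. If $y>18$, the conclusion is immediate. We may therefore assume $y\in K\cup\{0\}$.

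The rules with $b=17$ now follow from (2). For each other rule, the table lists all $y\in K\cup\{0\}$ such that $y+d\in K\cup\{0\}\cup[19,\infty)$.

| $(d,b)$ | $y$ | $y+b$ |
|---|---|---|
| $(5,3)$ | $0,16,17$ | $3,19,20$ |
| $(8,7)$ | $-8,9,16,17$ | $-1,16,23,24$ |
| $(9,3)$ | $0,16,17$ | $3,19,20$ |
| $(12,11)$ | $-12,5,9,16,17$ | $-1,16,20,27,28$ |

Every entry in the last column lies in $K\cup[19,\infty)$, hence outside $L$. ∎

**Proof of Theorem 1.** Every element of $D_0$ has absolute value in $\{5,8,9,12\}\cup[18,32]$. By Lemma 7, $(A_{61},\{0\},14)$ is a switch.

Take $m=2$ and $M=3$. The word $U(\alpha,\beta)$ is indexed by $[-61,32]$. By (3), it has

- the letter $\alpha$ at position $0$ and the letter $\beta$ at position $14$;
- the letter 2 on $[-61,-48]\cup\{13\}$;
- the letter 1 on $(K+14)\setminus\{0,13\}$;
- the letter 3 everywhere else.

This is $W(\alpha,\beta)$. Since $2+2=1+3$, Proposition 6 gives $W(2,2)\sim W(1,3)$. ∎

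*Remark.* The design of $K$ is easiest to see modulo 17, where it consists of the progressions $-1,2,5$ and $0,3,6,9$. Its translate by $14\equiv-3$ contains all these residues except 5 and 9. Each of 5 and 9 occurs only once as a difference of two of the seven residues. This is why the distances $5$, $9$, $17-5$ and $17-9$ are easy to block. The longer distances are blocked by the periodicity (2).

## 4. Many independent transfers

**Proposition 8.** *For every $r\ge1$ there is a switch with $|P|=r$.*

*Proof.* We interleave $r$ copies of the switch above. Put $R=4^r$, $g=3R$, and $p_i=4^i$ for $1\le i\le r$. Write each integer uniquely as
$$\langle t,\rho\rangle=gt+\rho,\qquad -R\le\rho<2R .$$
The *fibre* of a set $L$ over $\rho$ is $\{t:\langle t,\rho\rangle\in L\}$. Let $P=\{p_1,\dots,p_r\}$ and $s=14g$. Define $A$ by its fibres, given below with the resulting fibres of $D=(A+s)\setminus A$.

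| $\rho$ | Fibre of $A$ | Fibre of $D$ |
|---|---|---|
| $p_i$ | $A_{65}$ | $D_0$ |
| $p_i/2$ | $[-65,-33]$ | $[-32,-19]$ |
| any other | $[-65,18]$ | $[19,32]$ |

We have $P\subseteq A\setminus(A+s)$. Every point $\langle t,\rho\rangle$ of $P\cup D$ either has $19\le|t|\le32$, or has $\rho\in P$ and $t\in\{0,5,9,-8,-12\}$. So each distance $d$ that must be blocked has one of three forms:

1. $17g<d<33g$;
2. $d=gt$ with $t\in\{5,8,9,12\}$;
3. $d=gt+p_j-p_i>0$ with $i\ne j$ and $0\le t\le12$.

In each case we choose a rule $(d,b)$ and verify it for every $L=G\cup Q$ with $Q\subseteq P$.

Suppose that $y,y+d\notin L$, and write $y=\langle t_0,\rho\rangle$. The set $L$ begins with the $33g$ consecutive integers whose first coordinate lies in $[-65,-33]$. It contains nothing with first coordinate above 18. Since $d<33g$, the conclusion $y+b\notin L$ is automatic if $t_0<-65$ or $t_0>18$. We may therefore assume $-32\le t_0\le18$. In this range, a point outside $L$ has a power of two as its second coordinate.

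*Case 1.* Take $b=17g$. In every fibre of $L$, if $t_0\ge-32$ is missing then so is $t_0+17$. This follows from (2) for the fibres over $P$, and is clear for the others.

*Case 2.* Let $(t,b_0)$ be the rule from Lemma 7, and take $b=gb_0$. The fibres over $P$ obey $(t,b_0)$ by that lemma. The other fibres obey it because they are intervals of at least 33 points.

*Case 3.* Take $b=d-p_j/2=gt+p_j/2-p_i$. Then $b>0$, because either $t\ge1$, or $t=0$ and $j>i$. We have
$$y+d=\langle t_0+t,\ \rho+p_j-p_i\rangle,\qquad y+b=\langle t_0+t,\ \rho+p_j/2-p_i\rangle,$$
and both second coordinates lie in $[-R,2R)$. If $t_0+t>18$, then $y+b\notin L$.

Otherwise $-32\le t_0+t\le18$, so $\rho'=\rho+p_j-p_i$ is a power of two. A sum of two powers of two determines its summands up to order. Since $\rho+p_j=\rho'+p_i$ and $p_i\ne p_j$, we get $\rho=p_i$. Hence $y+b=\langle t_0+t,\,p_j/2\rangle$. This lies outside $L$ because $t_0+t\ge-32$. ∎

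**Proof of Theorem 2.** The two conditions are necessary because Wilf equivalence preserves length and sum.

For sufficiency, let $\mathbf e_a$ be the $a$th unit sequence, and put
$$\varepsilon_a=\mathbf e_1-\mathbf e_2-\mathbf e_a+\mathbf e_{a+1}\qquad(a\ge2).$$
Each $\varepsilon_a$ satisfies both conditions. Subtracting integer multiples of these sequences from $\delta$, starting at its largest index, leaves a sequence supported on $\{1,2\}$. The two conditions force that sequence to vanish. So, apart from the trivial case $\delta=0$,
$$\delta=\sum_{i=1}^r\pm\,\varepsilon_{a_i}$$
for some $r\ge1$ and $a_1,\dots,a_r\ge2$.

Take a switch with $|P|=r$, and let $m=2$ and $M=1+\max_i a_i$. If the $i$th sign is $+$, put $(\alpha_i,\beta_i)=(2,a_i)$ in $u$ and $(\alpha_i,\beta_i)=(1,a_i+1)$ in $v$. If it is $-$, make the opposite assignment. The multiplicities of the resulting words differ by $\delta$, and $u\sim v$ by Proposition 6.

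For the last assertions, first take $m=2$ and $M=3$, and choose each of the $r$ pairs to be $(2,2)$ or $(1,3)$. This gives Wilf-equivalent words over $\{1,2,3\}$ with $r+1$ different multisets of letters. Next take the switch $(A_{61},\{0\},14)$, any $m$, and $M=2m-1$. The words $U(m-i,m+i)$ for $0\le i<m$ have length 94, are Wilf equivalent, and have $m$ different multisets of letters. ∎

## 5. Which pair correlations are invariant

Let $c_u(d)$ be the number of pairs of points at distance $d\ge1$ within a level of $u$, summed over all levels. Since $\sum_j|L_j(u)|=\|u\|-|u|$, we have
$$f_u(\{0,d\})=2(\|u\|-|u|)-c_u(d).\tag{4}$$

**Lemma 9.**

(a) *If $u$ and $v$ are strongly Wilf equivalent, then $c_u(d)=c_v(d)$ for all $d$.*

(b) *If $u\sim v$ and $d$ is not blocked for the levels of $u$, then $c_u(d)=c_v(d)$.*

Part (a) is implicit in [6].

*Proof.* (a) In the random word of Lemma 4(a), the expected number of unordered pairs of embeddings of $u$ is
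$$\sum_{d=1}^{n-1}(n-d)\,q^{f_u(\{0,d\})}.$$
Strong Wilf equivalence preserves these expectations for all $n$, and they determine each $f_u(\{0,d\})$ in turn. Apply (4).

(b) With $Z_0=1$, translation invariance gives
$$Z_{d+1}(u)-2Z_d(u)+Z_{d-1}(u)=\sum_{\{0,d\}\subseteq E\subseteq[0,d]}(-1)^{|E|}q^{f_u(E)}.\tag{5}$$
A set $L$ obeys $(d,b)$ exactly when $L+(d-b)\subseteq L\cup(L+d)$.

If all levels obey $(d,b)$, then adding $d-b$ to $E$ or removing it preserves $f_u(E)$, so (5) vanishes. If $d$ is not blocked, then every $E\ne\{0,d\}$ in (5) has $f_u(E)>f_u(\{0,d\})$. In that case (5) is nonzero, with lowest term $q^{f_u(\{0,d\})}$.

The same alternatives hold for $v$, and (5) is a Wilf invariant by Lemma 4(a). So $d$ is not blocked for the levels of $v$ either, and the lowest terms agree. Apply (4). ∎

**Proof of Theorem 3(a).** Use the switch of Proposition 8 with $r=2$, so that $p_1=4$, $p_2=16$ and $g=48$. Take $m=2$, $M=3$, and
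$$u=U\big((2,1),(2,3)\big),\qquad v=U\big((1,2),(3,2)\big).$$
These words are rearrangements of each other, and $u\sim v$ by Proposition 6.

By (1), the levels of $u$ are, up to translation, $G\cup D\cup\{p_1\}$ and $G\cup\{p_2\}$. Those of $v$ are obtained by exchanging $p_1$ and $p_2$. Hence
$$c_u(d)-c_v(d)=\#\{z\in D:|z-4|=d\}-\#\{z\in D:|z-16|=d\}.$$
Here $\min D=-32g+2$ and $\max D=32g+31$. At $d=32g+27$ the difference is therefore 1. By Lemma 9(a), $u$ and $v$ are not strongly Wilf equivalent. ∎

**Proof of Theorem 3(b).** Now let $g\ge2$ be arbitrary, and write $\widehat L=\{gt+i:t\in L,\ 0\le i<g\}$. Let $G=A_{61}\setminus\{0\}$ and $P=\{0\}$. Let $u$ and $v$ be obtained from $W(2,2)$ and $W(1,3)$ by repeating each letter $g$ times.

Up to translation, $u$ has levels $\widehat G\cup\widehat{D_0}\cup\widehat P$ and $\widehat G$, while $v$ has levels $\widehat G\cup\widehat{D_0}$ and $\widehat G\cup\widehat P$. Thus $c_u(d)-c_v(d)$ counts the pairs at distance $d$ with one point in $\widehat P$ and the other in $\widehat{D_0}$. For $d=4g+1$ this count is positive, because of the pair $(g-1,5g)$.

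By Lemma 9(b), it remains to show that $\widehat G$ obeys no rule $(4g+1,b)$. The set $G$ contains $1,4,7,8,18$ and misses $0,5,9,16,21$. So in each row below, $y$ and $y+4g+1$ lie outside $\widehat G$, while $y+b\in\widehat G$ for every listed $b$.

| $y$ | $y+4g+1$ | $b$ |
|---|---|---|
| $g-1$ | $5g$ | $[1,g]\cup[3g+1,4g]$ |
| $17g-1$ | $21g$ | $[g+1,2g]$ |
| $5g$ | $9g+1$ | $[2g,4g-1]$ |

Together the rows exclude every $b\in[1,4g]$. ∎

## 6. Concluding remarks

Blocked distances are necessary for any counterexample over $\{1,2,3\}$. Suppose that $u\sim v$ are such words and that no distance is blocked for the levels of $u$. By Lemma 9(b), they have the same value of
$$\sum_{d\ge1}c(d)=\binom{|L_1|}2+\binom{|L_2|}2 .$$
They also have the same length and the same value of $|L_1|+|L_2|$. Since $|L_1|\ge|L_2|$, these data determine the multiplicities of all three letters.

If a word has a level consisting of a single point, then no distance is blocked, and our method does not apply. We therefore leave open whether the Rearrangement Conjecture holds for words with a unique largest letter. We also leave open the question from [3], which motivated [2], of whether the number of permutations in a Wilf class is always a power of 2. We do not claim that 94 is the least length of a counterexample.
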